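\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gd}{\mathrm{Gd}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Sch}{\mathrm{Sch}_{\CC}}
\newcommand{\VV}{\mathcal{V}^2_{\CC}}
\newcommand{\FE}{\mathcal{F}\mathbf{E}^{\sigma}_R}
\newcommand{\pt}[1]{#1\langle T\rangle}

\begin{document}

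\title[The weight filtration via a Godement resolution]{The weight filtration on $E$-infinity cochains via a Godement resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32S35, 14E15, 18M60}

\begin{abstract}
We give a short proof of the theorem of Chataur and Cirici that the singular cochains of a complex algebraic variety, over any commutative ring, carry a weight filtration compatible with their $E$-infinity structure. The filtered algebra is obtained by applying one Godement resolution to Deligne's complex of a good compactification, with stalks taken along proper birational modifications. The proof uses no extension criterion, descent categories or motives, and the resulting functor is strict.
\end{abstract}

\maketitle

\section{Introduction}

The singular cochains $C^*(X,R)$ of a space form an $E_\infty$-algebra, and for $R=\ZZ$ this algebra distinguishes nilpotent homotopy types of finite type \cite{Mandell2}. When $X$ is a complex algebraic variety, its cohomology also has a weight filtration. This is due to Deligne \cite{DeHII}, \cite{DeHIII} for rational coefficients, and to Gillet and Soul\'e \cite{GS} and Guill\'en and Navarro Aznar \cite{GN} in general. Over the rationals, Morgan \cite{Mo} and Navarro Aznar \cite{Na} lifted the filtration to commutative models. Chataur and Cirici \cite[Theorem 4.16]{CC} lifted it to the $E_\infty$-algebra of cochains over an arbitrary commutative ring.

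Their proof starts from a filtered algebra $\Ww'_R(X,U)$ attached to a good compactification $U\subset X$. It makes filtered $E_\infty$-algebras into a cohomological descent category, quotes a computation with Gysin complexes from \cite{CG}, and applies the relative extension criterion of \cite{GN}. Most of the work lies in that criterion. Its proof has to compare different hyperresolutions and compactifications, and to make these comparisons functorial (see \cite{Mu} for a recent account).

In this paper we prove the theorem directly (Theorem \ref{main}). We use Hironaka's theorems, classical topology and sheaf theory, and the normalization of cosimplicial $E_\infty$-algebras, which is already needed to state the result. No result of \cite{CC}, \cite{CG} or \cite{GN} is used in the proof.

\medskip
\textbf{The construction}.
We treat each irreducible variety $T$ as a point, whose neighbourhoods are the smooth compactified modifications of $T$. A presheaf $P$ on good compactifications then has a stalk $P_T$, and every variety $X$ has a set $\pt X$ of germs of maps into it. Godement's formula
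\[GP(X)=\prod_T\ \prod_{x\in\pt X}P_T\]
makes sense for all $X$, singular or not, and involves no compactification of $X$. We define $\Ww_R$ to be the normalization of the cosimplicial algebra $G^{\bullet+1}\Ww'_R$.

This is visibly functorial and multiplicative. It is exact on abstract blow-ups, because these become pushouts of sets. It agrees with $\Ww'_R$ on good compactifications by a short induction on dimension (Theorem \ref{descent}), whose input is a blow-up computation that we also prove (Lemma \ref{gysin}). Hyperresolutions appear only at the end, because the classical weight filtration is defined with them.

\medskip
\textbf{Related work}.
The principle behind Theorem \ref{descent} is known. Descent for blow-ups is treated through cd-structures by Voevodsky \cite{Vo1}, \cite{Vo2}, and Kuijper \cite{Ku} uses this theory and hypersheaves to reprove a compact support form of the extension criterion. Our induction is of the kind found in these papers and in \cite{Ha}. Sheafifying a functor defined on compactified pairs is an idea we take from Beilinson \cite{Be}. Our points are a variant of Riemann--Zariski spaces, whose role in cdh descent is studied in \cite{GK} and \cite{HK}. Godement resolutions of algebras over operads appear in \cite{RR} and \cite{CC}. What we add is the observation that the resolution at these particular points extends to singular varieties, removes the compactification and preserves products in a single step, so that none of the general theory is required.

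There is also a motivic approach, through Bondarko's weight structures \cite{Bo}. In the form given by Haine and Pstr\k{a}gowski \cite{HP} it is lax symmetric monoidal and applies to many more cohomology theories. It depends on the motivic stable category and on vanishing theorems there, and the comparison with Deligne's complex of a pair is a further step (see \cite{AP}).

\medskip
Section \ref{SecAlg} fixes conventions on filtered algebras and recovers the sheaf-theoretic description of singular cochains given in \cite{CC}. Section \ref{SecGod} constructs the resolution, and Section \ref{SecWeight} applies it to the weight filtration. The results of \cite{CC} on intersection cohomology are independent of this topic and are not discussed.

\section{Filtered $E_\infty$-algebras and sheaves}\label{SecAlg}

This section contains the algebra needed to state the theorem.

\subsection{Preliminaries}
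Fix a commutative ring $R$ and a cofibrant $E_\infty$-operad $\Ee$ in cochain complexes of $R$-modules, concentrated in degrees $\leq 0$. Commutative algebras are $\Ee$-algebras through the augmentation of $\Ee$. All algebras are non-negatively graded, and their structure maps are written $\theta$.

Filtrations are increasing and finite in each degree. The spectral sequence of $(A,W)$ is indexed so that $E_1^{-p,q}=H^{q-p}(Gr^W_pA)$; thus each row $(E_1^{*,q},d_1)$ is a cochain complex. A filtered map is an \textit{$E_1$-quasi-isomorphism} if it is an isomorphism on $E_2$. Such a map is a filtered isomorphism on cohomology.

\begin{definition}
An $\Ee$-algebra $A$ with a filtration $W$ by subcomplexes is a \textit{filtered $(\Ee,\sigma)$-algebra} if
\[\theta\big(\Ee(k)^{-i}\otimes W_{p_1}A\otimes\cdots\otimes W_{p_k}A\big)\subset W_{p_1+\cdots+p_k+i}A.\]
It is a \textit{filtered $(\Ee,t)$-algebra} if the left side even lies in $W_{p_1+\cdots+p_k}A$. We write $\FE$ for the category of filtered $(\Ee,\sigma)$-algebras, and $\Ho(\FE)$ for its localization at the $E_1$-quasi-isomorphisms.
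\end{definition}

For example, the canonical filtration $\tau$, by the truncations $\tau_{\leq p}A$, makes any $\Ee$-algebra a filtered $(\Ee,t)$-algebra. Indeed, operations of negative degree lower the degree, and operations of degree zero preserve cocycles.

\subsection{Normalization}
For a cosimplicial complex $A^\bullet$, let $N^mA\subset A^m$ be the intersection of the kernels of the codegeneracies. It is a natural direct summand of $A^m$. Let $N(A^\bullet)=\bigoplus_m N^mA[-m]$ be the total complex. We use the following result of Hinich and Schechtman \cite{HS} and Mandell \cite[\S5]{Mandell}.
\begin{enumerate}
\item[(N1)] The functor $N$ lifts to a functor $N_\Ee$ from cosimplicial $\Ee$-algebras to $\Ee$-algebras, which sends a constant cosimplicial algebra to its value.
\item[(N2)] For $a_j\in N^{m_j}A$, the component of $\theta(e;a_1,\dots,a_k)$ in $N^mA$ is a linear combination of elements $\theta(e';\alpha_1a_1,\dots,\alpha_ka_k)$ of $A^m$, where the $\alpha_j:A^{m_j}\to A^m$ are cosimplicial operators.
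\end{enumerate}
Property (N2) is the form of the definition: $\Ee$ acts through a map $\Ee\to\Ee\otimes\Zz$, and the Eilenberg--Zilber operad $\Zz$ acts by combinations of tensor products of cosimplicial operators.

By (N2), if $A^\bullet$ is a cosimplicial filtered $(\Ee,t)$-algebra, then the subcomplexes $N(W_pA^\bullet)$ make $N_\Ee(A^\bullet)$ a filtered $(\Ee,t)$-algebra. We also need Deligne's \textit{diagonal filtration} \cite{DeHIII},
\[W_pN(A^\bullet)=\bigoplus_m W_{p+m}N^mA[-m].\]

\begin{lemma}\label{diagonal}
Let $A^\bullet$ be a cosimplicial filtered $(\Ee,\sigma)$-algebra. With the diagonal filtration, $N_\Ee(A^\bullet)$ is a filtered $(\Ee,\sigma)$-algebra $N^\sigma_\Ee(A^\bullet)$, and there is a natural isomorphism of complexes
\[E_1^{*,q}\big(N^\sigma_\Ee(A^\bullet)\big)\cong N\big(E_1^{*,q}(A^\bullet)\big).\]
\end{lemma}
\begin{proof}
Say that an element of degree $n$ has weight $\leq w$ if it lies in $W_{w-n}$. The $(\Ee,\sigma)$-condition says that every operation sends elements of weights $\leq w_j$ to an element of weight $\leq\sum w_j$. An element of $N^mA$ has the same weight in $N(A^\bullet)$ as in $A^m$, and cosimplicial operators do not raise weights. So the first claim follows from (N2).

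The cosimplicial differential $\delta$ lowers the diagonal filtration by one, so it vanishes on the associated graded. Hence $E_1^{-p,q}=\bigoplus_mN^mE_1^{-p-m,q}(A^\bullet)$, and the differential of this page is $\delta+(-1)^md_1$.
\end{proof}

The second paragraph of the proof applies equally to the total complex $\mathbf{s}$ of a cubical diagram of filtered complexes, with its diagonal filtration.

\subsection{Comparison with singular cochains}
For a presheaf $\Aa$ of $\Ee$-algebras on a space $S$, put $\Gd\Aa(V)=\prod_{s\in V}\Aa_s$. The iterates $\Gd^{\bullet+1}\Aa$ form Godement's cosimplicial resolution by flasque sheaves \cite[Appendice]{Go}. For $f:S\to S'$ continuous, set
\[\RR_\Ee f_*\Aa=N_\Ee(f_*\Gd^{\bullet+1}\Aa),\qquad \RR_\Ee\Gamma(S,\Aa)=N_\Ee\Gamma(S,\Gd^{\bullet+1}\Aa).\]
The underlying complexes are the usual derived functors of the sheafification of $\Aa$. A map $\Bb\to f_*\Aa$ gives maps $\Bb_{f(s)}\to\Aa_s$, and hence a map of resolutions, compatibly with composition. So these constructions are strictly functorial.

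The normalized singular cochains $C^*(S,R)$ are the algebra obtained by applying $N_\Ee$ to the cosimplicial ring of $R$-valued functions on singular simplices. Constant functions give a map $R\to C^*(-,R)$ of presheaves of $\Ee$-algebras. The following recovers \cite[Theorem 2.16]{CC}.

\begin{prop}\label{cochains}
For $S$ Hausdorff, paracompact and locally contractible, the natural maps of $\Ee$-algebras
\[\RR_\Ee\Gamma(S,\underline R)\lra \RR_\Ee\Gamma(S,C^*(-,R))\longleftarrow C^*(S,R)\]
are quasi-isomorphisms.
\end{prop}
\begin{proof}
The first map comes from $R\to C^*(-,R)$, a quasi-isomorphism on stalks by local contractibility. The second is the augmentation. It is a quasi-isomorphism by the classical theorem that, on a paracompact Hausdorff space, singular cochains compute the hypercohomology of their sheafification \cite[III.1]{Br}.
\end{proof}

\section{A Godement resolution for algebraic varieties}\label{SecGod}

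In this section we construct a functor $L$ that extends presheaves of complexes from good compactifications to all varieties. All presheaves of complexes are assumed to be uniformly bounded below.

\subsection{Acyclic squares}
Let $\Sch$ be the category of \textit{varieties}, meaning reduced separated schemes of finite type over $\CC$. We replace it by a small skeleton. An \textit{acyclic square} is a cartesian square of $\Sch$
\begin{equation}\label{square}
\vcenter{\xymatrix{\wt Y\ar[r]\ar[d]&\wt X\ar[d]^f\\ Y\ar[r]&X}}
\end{equation}
in which $Y$ is closed in $X$, and $f$ is proper and an isomorphism over $X-Y$.

Let $\VV$ be the category of \textit{good compactifications} $(X,U)$. Here $X$ is smooth and projective, and $D=X-U$ is a normal crossings divisor, which as in \cite{CC} and \cite{CG} means a union of smooth divisors meeting transversally. Morphisms are maps of pairs. A presheaf on $\Sch$ restricts to $\VV$ along $(X,U)\mapsto U$.

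Let $(X,U)$ be connected, and let $Y\subsetneq X$ be a connected smooth closed subvariety having normal crossings with $D$. That is, $Y$ and the components of $D$ are locally coordinate subspaces. Blowing up $Y$ gives a square \eqref{square}. Equipping each corner with the preimage of $U$, we obtain an \textit{elementary square} of $\VV$. If $Y\subset D$, the two left corners are understood to be the empty pair. The open parts of an elementary square form an acyclic square.

We use resolution and principalization in the following forms \cite{Hi}, \cite[Chapter 3]{Ko}.
\begin{enumerate}
\item[(H1)] If $Z$ is an irreducible projective variety and $Z^\circ$ is a dense open subset, there is a connected pair $(X,U)\in\VV$ with a birational morphism $X\to Z$ under which $U$ is the preimage of $Z^\circ$.
\item[(H2)] If $(X,U)\in\VV$ is connected and $X'\to X$ is a birational morphism of irreducible projective varieties, there is a sequence $(X_r,U_r)\to\cdots\to(X_0,U_0)=(X,U)$ of blow-ups as above such that $X_r\to X$ factors through $X'$.
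\end{enumerate}
Statement (H2) is principalization, with boundary $D$, of an ideal whose blow-up is $X'$.

\begin{definition}
A presheaf of complexes $P$ on $\Sch$ \textit{has descent} if $P(\emptyset)$ is acyclic and, for every acyclic square, so is the total complex of
\begin{equation}\label{MV}
P(X)\lra P(\wt X)\oplus P(Y)\lra P(\wt Y).
\end{equation}
A presheaf on $\VV$ \textit{has descent} if the same holds for elementary squares, and $P$ sends finite disjoint unions to direct sums up to quasi-isomorphism.
\end{definition}

Descent is preserved by cones. It is also preserved by restriction to $\VV$, since a disjoint union is an acyclic square with $\wt Y=\emptyset$.

\subsection{Points and stalks}
Let $T$ be an irreducible variety. A \textit{model} of $T$ is a connected pair $(\ov M,M)\in\VV$ with a proper birational morphism $M\to T$. Morphisms of models are maps of pairs over $T$. For a variety $X$ and a presheaf $P$ on $\VV$, define
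\[\pt X=\varinjlim\Hom(M,X),\qquad P_T=\varinjlim P(\ov M,M),\]
with colimits over the models of $T$. We call $P_T$ the \textit{stalk} of $P$ at $T$.

\begin{lemma}\label{points}
Let $T$ be an irreducible variety.
\begin{enumerate}[(a)]
\item The category of models of $T$ is cofiltered.
\item For $(X,U)\in\VV$ we have $\varinjlim\Hom_{\VV}((\ov M,M),(X,U))=\pt U$.
\item For an acyclic square, $\pt Y$ is a subset of $\pt X$, its preimage in $\pt{\wt X}$ is $\pt{\wt Y}$, and $f$ induces a bijection
\[\pt{\wt X}-\pt{\wt Y}\lra\pt X-\pt Y.\]
\end{enumerate}
\end{lemma}
\begin{proof}
A map from $M$ or $\ov M$ to a variety is determined by its restriction to the generic point. In particular there is at most one map between two models. Models exist by Chow's lemma and (H1). If $T'\to T$ is proper and birational, a model of $T'$ is a model of $T$.

Any map $M\to U$ extends to a map of pairs after refining the model: apply (H1) to the graph and its closure in $\ov M\times X$. Given two models, the closure of the diagonal generic point in $M_1\times_TM_2$ is proper and birational over $T$. So some model $M$ maps to $M_1$ and $M_2$, and after refinement both maps extend to the pairs. This proves (a) and (b).

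For (c), a map from $M$ factors through a closed subvariety exactly when its generic point does. This gives the first two assertions. If $M\to X$ sends the generic point outside $Y$, then that point lifts uniquely to $\wt X$. The closure of the lift in $M\times_X\wt X$ is proper and birational over $M$, and any model of this closure gives the required element of $\pt{\wt X}$.
\end{proof}

\subsection{The resolution}
A family $A=(A_T)$ of complexes, indexed by the irreducible varieties, defines a presheaf on $\Sch$ by
\[A^\sharp(X)=\prod_T\ \prod_{x\in\pt X}A_T.\]
For a presheaf $P$ on $\Sch$, an element $x\in\pt X$ gives a map $x^*:P(X)\to P_T$. By Lemma \ref{points}(b), for a presheaf $P$ on $\VV$, an element $x\in\pt U$ gives a map $x^*:P(X,U)\to P_T$. On either category, Yoneda's lemma yields an adjunction
\begin{equation}\label{adj}
\Hom(P,A^\sharp)=\prod_T\Hom(P_T,A_T),
\end{equation}
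in which $(\varphi_T)$ corresponds to $a\mapsto(\varphi_T(x^*a))_{T,x}$.

Let $GP=((P_T)_T)^\sharp$ be the associated monad, and $P\to G^{\bullet+1}P$ its standard augmented cosimplicial object. The right side of \eqref{adj} is the same for the two categories, so every map $A^\sharp\to B^\sharp$ over $\VV$ extends uniquely to $\Sch$. Consequently \textit{$G^{\bullet+1}P$ is a cosimplicial presheaf on $\Sch$, even if $P$ is only defined on $\VV$}, and it depends only on the restriction of $P$ to $\VV$.

\begin{definition}
Set $LP=N(G^{\bullet+1}P)$, a presheaf on $\Sch$. Let $\eta:P\to LP$ be the augmentation, which is defined on the category where $P$ is defined.
\end{definition}

Filtered colimits and products of modules are exact, so $G$ is exact. Each degree of $LP$ involves finitely many cosimplicial degrees. Therefore $L$ preserves objectwise quasi-isomorphisms.

\begin{theorem}\label{descent}
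Let $P$ be a presheaf of complexes on $\VV$ or on $\Sch$.
\begin{enumerate}[(1)]
\item We have $LP(\emptyset)=0$, and for every acyclic square the sequence
\[0\lra LP(X)\lra LP(\wt X)\oplus LP(Y)\lra LP(\wt Y)\lra 0\]
is exact. In particular $LP$ has descent.
\item If $P$ has descent, then $\eta:P\to LP$ is an objectwise quasi-isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{points}(c), statement (1) holds with any $A^\sharp$ in place of $LP$. Each $N^mG^{\bullet+1}P$ is a natural direct summand of such a presheaf, and (1) follows.

For (2), let $K$ be the cone of $\eta$. It has descent. On stalks, the counit $(GP)_T\to P_T$ of \eqref{adj} gives the augmented cosimplicial object an extra codegeneracy. Since stalks commute with $N$, every $K_T$ is acyclic.

We show that $K(X,U)$ is acyclic by induction on $\dim X$. We may assume that $X$ is connected, so that $(X,U)$ is a model of $U$. A class $a\in H^*K(X,U)$ vanishes in the stalk at $U$, hence on some model $(\ov M,M)\to(X,U)$. As $M\to U$ is proper, $M$ is the full preimage of $U$ in $\ov M$. By (H2), $a$ therefore vanishes on the last term $(X_r,U_r)$ of a sequence of blow-ups. The centres and exceptional divisors have smaller dimension, so $K$ is acyclic on them. By descent, each map $K(X_i,U_i)\to K(X_{i+1},U_{i+1})$ is a quasi-isomorphism. Hence $a=0$.

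If $P$ is defined on $\Sch$, we finish by another induction on dimension. Given $X\neq\emptyset$, choose a model $(\ov M,M)$ of each irreducible component, and let $\wt X$ be the disjoint union of the varieties $M$. Then $\wt X\to X$ is part of an acyclic square in which $Y$ and $\wt Y$ have smaller dimension than $X$. Thus $K(X)\to K(\wt X)$ is a quasi-isomorphism, and $K(\wt X)$ is acyclic by the previous paragraph.
\end{proof}

\section{The weight filtration}\label{SecWeight}

We now apply Theorem \ref{descent} to two kinds of presheaves: singular cochains, and the rows of Deligne's spectral sequence.

\subsection{Good compactifications}
For $(X,U)\in\VV$ with inclusion $j:U\to X$, put
\[\Ww'_R(X,U)=\RR_\Ee\Gamma(X,\RR_\Ee j_*\underline R),\qquad W_p\Ww'_R(X,U)=\RR\Gamma(X,\tau_{\leq p}\RR_\Ee j_*\underline R).\]
This is the presheaf of filtered $(\Ee,t)$-algebras on $\VV$ defined in \cite{CC}. In degree $n$ we have $W_{-1}=0$, and $W_n$ is everything. Since $\RR_\Ee j_*\underline R$ is a complex of flasque sheaves with global sections $\RR_\Ee\Gamma(U,\underline R)$, the augmentation and Proposition \ref{cochains} give natural quasi-isomorphisms of $\Ee$-algebras
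\begin{equation}\label{zigzag}
\Ww'_R(X,U)\longleftarrow\RR_\Ee\Gamma(U,\underline R)\lra\RR_\Ee\Gamma(U,C^*(-,R))\longleftarrow C^*(U,R).
\end{equation}

We recall the first page \cite[3.1--3.2]{DeHII}, \cite[Chapter 4]{PS}. Write $D=D_1\cup\dots\cup D_s$ with the $D_i$ smooth, possibly disconnected or empty, and put $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=X$. A local equation of $D_i$ defines a class $e_i$ in $R^1j_*\underline R$. The ordered products $e_I$ identify $R^pj_*\underline R$ with $\bigoplus_{|I|=p}\underline R_{D_I}e_I$. Hence
\[E_1^{-p,q}\Ww'_R(X,U)=\bigoplus_{|I|=p}H^{q-2p}(D_I,R)\,e_I .\]
In particular each row is a uniformly bounded presheaf of complexes. Up to a sign depending only on $(p,q)$, which we ignore, $d_1$ is the alternating sum of Gysin maps. This holds over any $R$. For one divisor it is the definition of the Gysin map, and by the K\"unneth formula on stalks, $(\RR j_*\underline R,\tau)$ is the filtered tensor product of the complexes of the individual $D_i$. A morphism $f$ of pairs acts by pullback on the coefficients and multiplicatively on the $e_I$, sending $e_i$ to $\sum m_{ik}e'_k$ when $f^*D_i=\sum m_{ik}D'_k$.

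The statement of the next lemma is \cite[Proposition 4.5]{CG}, which is adapted from \cite[Proposition 5.9]{GN}. We replace the double induction used there by an explicit left inverse.

\begin{lemma}\label{gysin}
For every $q$, the presheaf $E_1^{*,q}\Ww'_R$ has descent on $\VV$.
\end{lemma}
\begin{proof}
Disjoint unions are clear. Let $\wt B\to B$ be the blow-up of a smooth projective variety along a smooth $Z$, with preimage $\wt Z$; components of $B$ contained in $Z$ are thereby deleted. With coefficients in $R$, there are exact sequences
\begin{gather}
0\to H^k(B)\to H^k(\wt B)\oplus H^k(Z)\to H^k(\wt Z)\to0,\label{coh}\\
0\to H_k(\wt Z)\to H_k(\wt B)\oplus H_k(Z)\to H_k(B)\to0.\label{hom}
\end{gather}
Indeed, excision gives the corresponding long exact sequences. They break into short ones by Poincar\'e duality, because the blow-up has degree one over each component not contained in $Z$.

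Consider an elementary square with blow-up $f:\wt X\to X$, and let $D_1,\dots,D_s$ be the irreducible components of $D$. Let $\wt D_i$ be the strict transform of $D_i$, and add an index by setting $D_0=Y$ and $\wt D_0=\wt Y$. For $I\subset\{1,\dots,s\}$, local coordinates show that $\wt D_I$ is the blow-up of $D_I$ along $D_{I\cup0}$, and that $\wt D_{I\cup0}$ is the preimage of the centre.

Suppose first that $Y\not\subset D$. Then $Y$ is transverse to every $D_I$, and each of the four boundaries is the pullback of $D$, with multiplicity one. In each degree, \eqref{MV} is a direct sum of sequences \eqref{coh} with $B=D_I$, so it is short exact.

Suppose now that $Y\subset D$, say $Y\subset D_1$. We must show that $f^*$ is a quasi-isomorphism. Put $H=H_{2\dim X-q}(-,R)$ and consider
\[C=\bigoplus_{I\subset\{1,\dots,s\}}H(D_I)e_I,\quad
\wt C=\bigoplus_{I\subset\{0,\dots,s\}}H(\wt D_I)e_I,\quad
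C^+=\bigoplus_{I\subset\{0,\dots,s\}}H(D_I)e_I.\]
In each case the differential is $xe_I\mapsto\sum_{i\in I}x\,\iota_ie_I$. Here $\iota_i$ is the contraction dual to $e_i$ in the exterior algebra, and pushforwards along inclusions are omitted from the notation. Poincar\'e duality identifies $C$ and $\wt C$ with the rows $E_1^{*,q}$ of $(X,U)$ and $(\wt X,\wt U)$. We have maps of complexes
\[C\xrightarrow{\ f^*\ }\wt C\xrightarrow{\ f_*\ }C^+\xrightarrow{\ \rho\ }C,\]
where $f_*$ is pushforward and $\rho$ substitutes $e_1$ for $e_0$. The map $\rho$ is defined because $D_0\subset D_1$. It commutes with the differential because the derivation $\sum\iota_i$ sends both $e_0$ and $e_1$ to $1$.

Filtering by $|I-\{0\}|$ and using \eqref{hom} shows that $f_*$ is a quasi-isomorphism. The quotient $C^+/C$ is contracted, up to sign, by multiplication by $e_1$, since $Y\cap D_I=Y\cap D_{I\cup1}$. So $\rho$, being a retraction onto $C$, is also a quasi-isomorphism. It remains to check that $\rho f_*f^*=1$.

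We have $f^*e_i=e_i+e_0$ if $Y\subset D_i$, and $f^*e_i=e_i$ otherwise. Thus, for a cohomology class $x$ on a component $B$ of $D_I$,
\[f^*(xe_I)=x|_{\wt D_I}\,e_I+\sum_{i\in I,\ Y\subset D_i}x|_{\wt D_{(I-i)\cup0}}\,e_0\,\iota_ie_I .\]
The strata on the right have the same dimension as $B$. By the projection formula, $f_*$ sends each pullback of $x$ to $x$ times the degree of the stratum over $B$.

If $B\not\subset Y$, the first degree is one. The other strata map into $Y\cap D_I$, so their contributions vanish for dimension reasons, and we obtain $xe_I$.

If $B\subset Y$, then $1\in I$, and no point of $\wt D_I$ lies over $B$. Each of the other strata is isomorphic to $B$ over $B$, since there it is the exceptional locus of the blow-up of $D_{I-i}$ along the divisor $B$. Applying $\rho$, we obtain $\sum_ix\,e_1\iota_ie_I$. Only the term $i=1$ is non-zero, and it equals $xe_I$.
\end{proof}

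\subsection{Arbitrary varieties}
The \textit{classical weight filtration} of a variety $X$ is defined as follows \cite{GNPP}, \cite{GN}, \cite{CG}. One chooses a cubical hyperresolution $U_\bullet\to X$ with a diagram of good compactifications $(X_\bullet,U_\bullet)$. The diagonal filtration of $\mathbf{s}\Ww'_R(X_\bullet,U_\bullet)$ then induces a filtration on $H^n(X,R)\cong H^n(\mathbf{s}C^*(U_\bullet,R))$. It is customary to shift its indices by $n$, and we use the same convention for all filtered complexes.

We only need to know how a hyperresolution is built \cite[Expos\'e I]{GNPP}, \cite[5.2]{PS}. One starts with the one-dimensional cube $\mathrm{id}:X\to X$. At each step the cube is viewed as a map $Z_{1\bullet}\to Z_{0\bullet}$ between opposite faces. One chooses a square of diagrams ending in $Z_{1\bullet}$, acyclic at each vertex, and replaces $Z_{1\bullet}$ by the other three corners. If $P$ has descent on $\Sch$, such a step changes the total complex of $P$ on the cube by a quasi-isomorphism. This total complex is acyclic at the start, so
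\begin{equation}\label{hyper}
P(X)\lra\mathbf{s}P(U_\bullet)\quad\text{is a quasi-isomorphism.}
\end{equation}

\begin{theorem}\label{main}
For every commutative ring $R$ there is a contravariant functor
\[\Ww_R:\Sch\lra\FE\]
with the following properties.
\begin{enumerate}[(1)]
\item The $\Ee$-algebras $\Ww_R(X)$ and $C^*(X,R)$ are naturally quasi-isomorphic.
\item For $(X,U)\in\VV$ there is a natural $E_1$-quasi-isomorphism of filtered $(\Ee,\sigma)$-algebras $\Ww'_R(X,U)\to\Ww_R(U)$.
\item Every acyclic square \eqref{square} gives, for each $q$, a long exact sequence
\begin{multline*}
\cdots\to E_2^{p,q}(\Ww_R(X))\to E_2^{p,q}(\Ww_R(\wt X))\oplus E_2^{p,q}(\Ww_R(Y))\\
\to E_2^{p,q}(\Ww_R(\wt Y))\to E_2^{p+1,q}(\Ww_R(X))\to\cdots.
\end{multline*}
\item The filtration that $\Ww_R(X)$ induces on $H^n(X,R)$ is the classical weight filtration.
\end{enumerate}
\end{theorem}

A functor to $\Ho(\FE)$ is called $\Phi$-rectified if it comes with compatible lifts on diagrams \cite[1.6]{GN}. A strict functor provides these lifts by acting on diagrams objectwise. So composing $\Ww_R$ with localization gives the $\Phi$-rectified functor $\Sch\to\Ho(\FE)$ asserted in \cite[Theorem 4.16]{CC}.

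\begin{proof}
Products and filtered colimits of $\Ee$-algebras are computed on the underlying complexes. Hence $G^{\bullet+1}$ and its augmentation apply to presheaves of $\Ee$-algebras, and to filtered ones by setting $W_pGP=GW_pP$. The bounds on the filtration of $\Ww'_R$ are uniform in each degree, so they persist. Define
\[\Ww_R=N^\sigma_\Ee\big(G^{\bullet+1}\Ww'_R\big).\]
By Lemma \ref{diagonal} this is a presheaf of filtered $(\Ee,\sigma)$-algebras on $\Sch$. By (N1), the augmentation $\eta:\Ww'_R(X,U)\to\Ww_R(U)$ is a map of such algebras. Since $G$ is exact, it commutes with $E_1$, and Lemma \ref{diagonal} gives
\begin{equation}\label{key}
E_1^{*,q}\Ww_R=L\big(E_1^{*,q}\Ww'_R\big),
\end{equation}
compatibly with $\eta$.

Now (2) follows from Lemma \ref{gysin} and Theorem \ref{descent}(2). By Theorem \ref{descent}(1), an acyclic square gives a short exact sequence of the complexes \eqref{key}. Its cohomology sequence is (3).

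For (1), we first note that $C^*(-,R)$ has descent on $\Sch$. By Proposition \ref{cochains} it suffices to check this for $\RR\Gamma(-,\underline R)$. In that case \eqref{MV} is obtained by taking global sections of the derived direct images on $X$ of the four constant sheaves. By proper base change, the total complex of these flasque complexes has acyclic stalks. Indeed, outside $Y$ the map $f$ is an isomorphism and the terms from $Y$ and $\wt Y$ vanish, while over $Y$ the varieties $\wt X$ and $\wt Y$ have the same fibres. Theorem \ref{descent}(2), and $L$ applied to \eqref{zigzag}, now give natural quasi-isomorphisms of $\Ee$-algebras
\[C^*(X,R)\xrightarrow{\ \eta\ }LC^*(X,R)\simeq L\Ww'_R(X)=\Ww_R(X).\]

For (4), take a compactified hyperresolution as above and consider
\[\Ww_R(X)\lra\mathbf{s}\Ww_R(U_\bullet)\xleftarrow{\ \eta\ }\mathbf{s}\Ww'_R(X_\bullet,U_\bullet),\]
with diagonal filtrations. Recall that $E_1$ commutes with $\mathbf{s}$. The first map is then an $E_1$-quasi-isomorphism by \eqref{hyper}, applied to the presheaves \eqref{key}, and the second is one by (2). So both are filtered isomorphisms on cohomology. They respect the identifications with $H^*(X,R)$, because \eqref{zigzag} and $\eta$ are natural. The filtration on the right is the classical one by definition.
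\end{proof}

\end{document}
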